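\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{desiderata}[thm]{Desiderata}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=1pt}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sch}{\mathrm{Sch}}
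\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SHc}{\mathrm{SH}_{\mathrm{c}}}
\newcommand{\DAc}{\mathrm{DA}_{\mathrm{c}}}
\newcommand{\DHc}{\mathrm{DH}_{\mathrm{c}}}
\newcommand{\bDHc}{\mathbf{DH}_{\mathrm{c}}}
\newcommand{\DbH}{\mathrm{D}^{\mathrm{b}}(\mathrm{MHS}^{\mathrm{p}})}
\newcommand{\Dbc}{\mathrm{D}^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}

\title{Motivic Hodge modules by rigid extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Drew's theorem that mixed Hodge theory has a quasi-categorically enhanced theory of constructible coefficients with six functors, fiber functors, weights and motivic realizations.
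Because constructible motives over $\CC$ are dualizable, extension of scalars along their Hodge realization preserves the adjunctions between categories of constructible motivic sheaves.
This yields the six functors together with formulas for them, and the remaining properties are read off from the formulas.
Mixed Hodge modules are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Historical background}

Saito's mixed Hodge modules \cite{Sai90} are a theory of coefficients for Deligne's mixed Hodge structures, and Huber \cite{Hub00} constructed the Hodge realization of motives over a point.
For many years it was not known how to realize motives over an arbitrary complex variety compatibly with the six functors.

Drew \cite{Dre18} obtained such a realization with values in new categories $\DHc(X)$ of \emph{motivic Hodge modules}.
He proves \'etale hyperdescent for Hodge complexes, represents them by a motivic ring spectrum, and checks that its presentable categories of modules satisfy the axioms for a six-functor formalism.
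He then adapts three geometric arguments to these categories: the proof that the six functors preserve constructibility, the proof that realizations commute with them, and H\'ebert's construction of weights.

Tubach \cite{Tub25a} later enhanced Saito's categories themselves and constructed the realization with values in them, and in \cite{Tub25b} he embedded $\DHc(X)$ in Saito's category.
This gives a second proof of Drew's existence theorem, and t-structures besides.
It rests on Saito's theory, on an extension to mixed Hodge modules of Nori's theorem on constructible sheaves, and on the universal property of \cite{DG22}.

\subsection*{An alternative approach}

We keep Drew's idea of extending scalars, but apply it directly to constructible objects.
Let $\DAc(X)$ be the quasi-category of constructible rational motives over $\pi\colon X\to\pt$, let $R\colon\DAc(\pt)\to\cH$ be the Hodge realization over the point, and put
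\[
\cD(X)=\DAc(X)\otimes_{\DAc(\pt)}\cH .
\]
This category is generated by products $M\boxtimes V$ of a motive and a complex of Hodge structures.

Since $\DAc(\pt)$ is rigid, any adjoint of a $\DAc(\pt)$-linear functor is again linear, and the adjunction survives extension of scalars.
All six functors arise from $f^*$ and $\otimes$ by taking adjoints and composing.
They therefore exist on $\cD$, where they are given by formulas such as $f_*(M\boxtimes V)\simeq f_*M\boxtimes V$.
Constructibility and compatibility with the realization need no further argument.

The same formulas compute the morphisms of $\cD(X)$:
\begin{equation}\label{eq:hom}
\Hom_{\cD(X)}(M\boxtimes V,\,N\boxtimes W)\simeq\Hom_{\cH}\bigl(V,\,R(\pi_*\iHom(M,N))\otimes W\bigr).
\end{equation}
This reduces the existence of weights to the semisimplicity of polarizable pure Hodge structures.
Thus none of the three geometric arguments has to be repeated.
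Hypersheaves, enriched spectra and the representing ring spectrum also disappear from the proof.

The results we quote are stated in Theorems \ref{thm:six}, \ref{thm:motives}, \ref{thm:gamma}, \ref{thm:bondarko} and \ref{thm:hebert}.
They concern abstract formalisms, motives, and Hodge theory over a point, and they come from the literature on which \cite{Dre18} itself builds.
None concerns Hodge-theoretic coefficients over a base, and the proof uses no result of \cite{Dre18}.

The linearity of adjoints over a rigid category is well known; see \cite[Ch.~1, \S9.3]{GR17} and \cite[\S4]{HSS17}.
In the presentable setting, Drew transports adjunctions along absolute tensor products \cite[\S8]{Dre18}, and Eberhardt and Scholbach \cite[\S3]{ES23} extend the scalars of motivic sheaves along a functor out of Tate motives.
Closely related arguments for modules over an algebra coming from the base field appear in \cite[\S17]{CD19}, \cite[\S1]{Ayo22} and \cite{RT24}.
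Our contribution is to apply this principle to the small categories and to deduce the whole theorem from it, weights included.

\subsection*{Main results}

The following are the first six desiderata of \cite[\S1]{Dre18}.
The remaining two concern t-structures and are not part of Drew's theorem.

\begin{desiderata}\label{des}
Let $\cD$ be a contravariant functor from $\CC$-schemes of finite type to idempotent-complete stable symmetric monoidal quasi-categories.
We ask for the following on separated schemes.
\begin{enumerate}
\item \textbf{Absolute Hodge cohomology:}
$\Hom_{\cD(X)}(\one,\one(r)[s])\simeq\mathrm{H}^s_{\mathrm{abs}}(X,\QQ(r))$ for all integers $r,s$.
\item \textbf{Six functors:}
The categories $\cD(X)$ are closed and are linked by adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$ obeying base change, the projection formula and the other standard relations.
\item \textbf{Fiber functors:}
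There are conservative exact functors $\cD(X)\to\Dbc(X^{\an},\QQ)$ commuting with the six functors.
\item \textbf{Punctual objects:}
$\cD(\pt)$ has a fully faithful exact symmetric monoidal functor to $\DbH$, under which the cohomology objects of $\pi_*\one_X$ are Deligne's mixed Hodge structures $\mathrm{H}^r(X^{\an},\QQ)$.
\item \textbf{Weights:}
The $\cD(X)$ carry weight structures compatible with the six functors (Definition \ref{def:weights}).
\item \textbf{Realizations:}
There are exact functors $\SHc(X)\to\cD(X)$ that commute with the six functors, factor through \'etale localization, and respect weights.
\end{enumerate}
As in \cite[\S9]{Dre18}, to respect weights means to factor through a weight-exact functor on $\DAc(X)$.
\end{desiderata}

\begin{thm}[Drew]\label{thm:main}
The quasi-categorically enhanced theories $\DHc$ and $\bDHc$ of Definition \ref{def:DH} both satisfy Desiderata \textup{(1)} through \textup{(6)}.
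\end{thm}

\begin{proof}
Combine Propositions \ref{prop:six}, \ref{prop:cohomology} and \ref{prop:weights}.
\end{proof}

\subsection*{Notation and conventions}

\textbf{Schemes:}
$\Sch$ is the category of $\CC$-schemes of finite type, $\Sm$ is its full subcategory of smooth schemes, and $\pi$ denotes any morphism to $\pt=\operatorname{Spec}\CC$.

\smallskip\noindent
\textbf{Tensor categories:}
Algebras, modules and tensor products of categories are taken in the symmetric monoidal quasi-category of small idempotent-complete stable quasi-categories and exact functors \cite[\S4.8.1]{HA}.
Its commutative algebras and their morphisms are called \emph{tensor categories} and \emph{tensor functors}.
A tensor category is \emph{rigid} if all its objects are dualizable.
A class of objects \emph{generates} if no proper thick subcategory contains it.

\smallskip\noindent
\textbf{Exchange transformations:}
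Suppose given $\psi F\simeq F'\phi$, where $F$ and $F'$ have adjoints $G$ and $G'$ on the same side.
Units and counits give an \emph{exchange transformation} between $\phi G$ and $G'\psi$.
To \emph{commute with $G$} means that this transformation is invertible.
Exchange transformations are compatible with pasting of squares.

\smallskip\noindent
\textbf{Hodge structures:}
$\mathrm{MHS}^{\mathrm{p}}$ is the category of graded-polarizable rational mixed Hodge structures.
Its bounded derived quasi-category is a rigid tensor category.
The forgetful tensor functor $U\colon\DbH\to\Perf(\QQ)$ is t-exact and conservative.

\section{Coefficient systems}
\setcounter{thm}{-1}

\begin{notation}
Let $\SHc(X)$ be the compact objects of the motivic stable homotopy category $\SH(X)$.
Let $\DAc(X)=\SHc(X)\otimes\Perf(\QQ)$ be the compact objects of its rationalization $\SH(X)_{\QQ}$.
\end{notation}

\begin{motivation}
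We recall the standard facts on the six functors and on motives, in a form that mentions only constructible objects.
\end{motivation}

\begin{defn}\label{def:cs}
A \emph{coefficient system} is a functor $\cC$ from $\Sch^{\op}$ to tensor categories, written $f\mapsto f^*$, subject to two conditions.
\begin{enumerate}[label=(\Alph*)]
\item \textbf{Adjoints:}
Each $f^*$ has a right adjoint $f_*$, and each $M\otimes-$ has a right adjoint $\iHom(M,-)$.
For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$.
For proper $f$, the functor $f_*$ has a right adjoint $f^!$.
\item \textbf{Relations:}
\begin{itemize}
\item For smooth $f$, the base change maps $f'_\sharp g'^*\to g^*f_\sharp$ of Cartesian squares and the projection maps $f_\sharp(-\otimes f^*N)\to f_\sharp(-)\otimes N$ are invertible.
\item For a closed immersion $i$ with open complement $j$, we have $j^*i_*=0$, the counit $i^*i_*\to\id$ is invertible, and $j_\sharp j^*\to\id\to i_*i^*$ is a fiber sequence.
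\item For the projection $q\colon\mathbf{A}^1_X\to X$ with zero section $z$, the unit $\id\to q_*q^*$ is invertible and $q_\sharp z_*$ is an equivalence.
\end{itemize}
\end{enumerate}
A natural transformation between coefficient systems is a \emph{strict morphism} if it commutes with all the adjoints in (A).
The same definitions apply over the category of separated schemes.
\end{defn}

These are the axioms of Voevodsky and Ayoub \cite[1.4.1, 2.3.1]{Ayo07}, with the existence of $f^!$ for proper $f$ added.
The name is Drew's.

\begin{thm}[Ayoub, Cisinski--D\'eglise, Liu--Zheng, Robalo]\label{thm:six}
In a coefficient system there are adjunctions $f_!\dashv f^!$ for separated $f$, with $f_!\simeq p_*j_\sharp$ and $f^!\simeq j^*p^!$ whenever $f=pj$ with $p$ proper and $j$ an open immersion.
The assignment $f\mapsto f_!$ is a functor of quasi-categories.
Base change, the projection formula, relative purity and the other relations of \textup{\cite[2.4.50]{CD19}} hold.
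Strict morphisms commute with all six functors.
\end{thm}

\begin{proof}[References]
See \cite[1.4.2]{Ayo07}, \cite[2.4.50, 2.4.53]{CD19} and, for the enhancement, \cite{LZ12} and \cite[\S9.4]{Rob14}.
These results apply to $\Ind\cC$, which inherits (A) and (B) from $\cC$.
The formulas for $f_!$ and $f^!$ show that they preserve $\cC$ and commute with strict morphisms.
\end{proof}

\begin{thm}[Ayoub, Cisinski--D\'eglise, Morel, Riou, Robalo]\label{thm:motives}\
\begin{enumerate}
\item $\SHc$ and $\DAc$ are coefficient systems, and their values at $\pt$ are rigid.
\item For $X\in\Sch$, \'etale localization induces an equivalence $\SH(X)_{\QQ}\simeq\SH^{\textup{\'et}}(X)_{\QQ}$, and both sides are equivalent to Beilinson motives over $X$.
\item Let $\cH$ be a $\QQ$-linear tensor category.
Restriction along $Y\mapsto\pi_\sharp\one_Y$ identifies the space of tensor functors $\DAc(\pt)\to\cH$ with the space of symmetric monoidal functors $h\colon\Sm\to\cH$ that are $\mathbf{A}^1$-invariant, send $\varnothing$ to $0$ and Nisnevich squares to pushouts, and make the cofiber of $h(\pt)\to h(\mathbf{P}^1)$ invertible.
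\item On separated schemes, Betti realization is a strict morphism $\beta\colon\DAc\to\Dbc((-)^{\an},\QQ)$ to algebraically constructible complexes.
Under \textup{(3)}, $\beta_{\pt}$ corresponds to rational singular chains.
\end{enumerate}
\end{thm}

\begin{proof}[References]
For (1), see \cite[2.2.34, 2.3.65, \S4.5]{Ayo07}, \cite[\S2.4, 15.2.1]{CD19}, \cite[\S9]{Rob14} and \cite{Rio05}.
Ayoub states preservation of compactness in $\SH$ for quasi-projective schemes.
That case suffices: compactness is Zariski local, $\iHom$ and $f^!$ are compatible with open restriction, and Mayer--Vietoris reduces $f_*$ to quasi-affine source and affine target.
For (2), see \cite[5.3.35, 16.2.13, 16.2.14, 16.2.18]{CD19}, which apply since $-1$ is a square in $\CC$.
Claim (3) is \cite[Corollary 1.2]{Rob15} with target $\Ind\cH$, combined with the universal property of rationalization.
For (4), see \cite[3.19]{Ayo10} and \cite[17.1.7]{CD19}, and \cite[\S1.2]{Ayo22} for the quasi-categorical formulation.
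\end{proof}

\section{Rigid extension of scalars}
\setcounter{thm}{-1}

\begin{notation}
In this section, $R\colon\cA\to\cH$ is any tensor functor between rigid tensor categories.
\end{notation}

\begin{motivation}
Definition \ref{def:cs} speaks only of adjoints and of maps built from their units and counits.
An exact construction that preserves adjunctions will therefore preserve coefficient systems.
\end{motivation}

\begin{summary}
Lemma \ref{lem:adjoints} shows that $-\otimes_{\cA}\cH$ is such a construction, and Theorem \ref{thm:transfer} draws the consequences.
\end{summary}

\begin{defn}\label{def:extension}
For an $\cA$-module $\cM$, put $\cM_{\cH}=\cM\otimes_{\cA}\cH$.
Let $\rho\colon\cM\to\cM_{\cH}$ be the canonical functor, and write $M\boxtimes V=\rho M\otimes V$.
For each $\cH$-module $\cN$, restriction along $\rho$ is an equivalence
\begin{equation}\label{eq:univ}
\Fun_{\cH}(\cM_{\cH},\cN)\simeq\Fun_{\cA}(\cM,\cN)
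\end{equation}
between quasi-categories of exact linear functors.
To see this, apply the adjunction between extension and restriction of scalars to the modules $\Fun(\Delta^n,\cN)$.
Thus $\cA$-linear functors $F$ and $\cA$-linear transformations $\alpha$ have essentially unique $\cH$-linear \emph{extensions} $F_{\cH}$ and $\alpha_{\cH}$, with
\[
F_{\cH}(M\boxtimes V)\simeq FM\boxtimes V,\qquad(\alpha_{\cH})_{M\boxtimes V}\simeq\alpha_M\boxtimes V.
\]
By uniqueness, extension respects identities and all compositions of functors and transformations.
\end{defn}

\begin{lemma}\label{lem:adjoints}
Let $F\colon\cM\to\cN$ be a morphism of $\cA$-modules whose underlying functor has a left or right adjoint $G$.
\begin{enumerate}
\item The objects $M\boxtimes V$ generate $\cM_{\cH}$.
\item The functor $G$, the unit and the counit are canonically $\cA$-linear.
\item $G_{\cH}$ is adjoint to $F_{\cH}$ on the same side, and $\rho$ commutes with $G$.
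\end{enumerate}
\end{lemma}

\begin{proof}
The thick subcategory generated by the $M\boxtimes V$ is an $\cH$-submodule through which $\rho$ factors.
By \eqref{eq:univ}, its inclusion has a section, which proves Claim (1).

For Claim (2), we may pass to opposite categories and assume that $G$ is a right adjoint.
Then $G$ is lax $\cA$-linear, compatibly with the unit and counit \cite[7.3.2.7]{HA}.
Its structure map $A\otimes GN\to G(A\otimes N)$ is invertible, because on mapping spaces it induces the composite
\[
\Map(M,A\otimes GN)\simeq\Map(A^\vee\otimes M,GN)\simeq\Map(A^\vee\otimes FM,N)\simeq\Map(M,G(A\otimes N)).
\]

For Claim (3), extend the unit and counit.
The extensions satisfy the triangle identities because extension respects compositions.
By construction, the equivalences $F_{\cH}\rho\simeq\rho F$ and $G_{\cH}\rho\simeq\rho G$ respect units and counits, so the second is the exchange transformation of the first.
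\end{proof}

\begin{thm}\label{thm:transfer}
Let $\cC$ be a coefficient system and $\cA\to\cC(\pt)$ a tensor functor.
Let $\cC_{\cH}$ be the functor sending $X$ to the pushout $\cC(X)\otimes_{\cA}\cH$ of tensor categories.
\begin{enumerate}
\item $\cC_{\cH}$ is a coefficient system and $\rho\colon\cC\to\cC_{\cH}$ is strict.
For $F$ any of $f^*,f_*,f_!,f^!$, we have
\begin{equation}\label{eq:formulas}
\begin{aligned}
F(M\boxtimes V)&\simeq FM\boxtimes V,\\
(M\boxtimes V)\otimes(N\boxtimes W)&\simeq(M\otimes N)\boxtimes(V\otimes W),\\
\iHom(M\boxtimes V,N\boxtimes W)&\simeq\iHom(M,N)\boxtimes(V^\vee\otimes W).
\end{aligned}
\end{equation}
\item Let $\omega\colon\cC_{\cH}\to\cB$ be a natural transformation to a coefficient system.
If $\omega\rho$ is strict, so is $\omega$.
\item If moreover $\omega_{\pt}$ is conservative, so is every $\omega_X$.
\end{enumerate}
The same holds over the category of separated schemes.
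\end{thm}

\begin{proof}
We begin with Claim (1).
The functors $f^*$ and $M\otimes-$ of $\cC$ are $\cA$-linear, and they extend to the functors $f^*$ and $\rho M\otimes-$ of $\cC_{\cH}$.
By Lemma \ref{lem:adjoints}, the extensions of $f_*$, $f_\sharp$ and $\iHom(M,-)$ are the corresponding adjoints in $\cC_{\cH}$, and $\rho$ commutes with them.
A second application, to $f_*$ for proper $f$, gives the same for $f^!$.

The objects $E$ for which $E\otimes-$ has a right adjoint form a thick subcategory, since representable spectrum-valued functors are closed under shifts, fibers and retracts.
This subcategory contains $M\boxtimes V$, for which the adjoint is $\iHom(\rho M,-)\otimes V^\vee$.
It is therefore all of $\cC_{\cH}(X)$, and (A) holds.

The functors and maps in (B) are the extensions of their counterparts for $\cC$, provided the object $N$ in the projection map lies in the image of $\rho$.
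The relations thus hold on the generators $M\boxtimes V$, hence everywhere, and $q_\sharp z_*$ is the extension of an equivalence.
The proviso is harmless, because the projection map is a transformation of exact $\cH$-linear functors of $N$.
So $\cC_{\cH}$ is a coefficient system and $\rho$ is strict.
The formulas \eqref{eq:formulas} follow from the construction, using $f_!\simeq p_*j_\sharp$ and $f^!\simeq j^*p^!$.

For Claim (2), let $\cH$ act on $\cB$ through $\omega_{\pt}$.
Let $G$ be successively $f_*$, $f_\sharp$, $f^!$ and $\iHom(\rho M,-)$.
Since $\cH$ is rigid, Lemma \ref{lem:adjoints}(2) shows that the corresponding adjunction in $\cB$ is $\cH$-linear.
The exchange transformation for $\omega$ and $G$ is therefore $\cH$-linear.
It is invertible at each $\rho N$, because the exchange transformations for $\rho$ and $\omega\rho$ are invertible.
It is thus invertible at each $N\boxtimes W$, hence everywhere.
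Finally, the objects $E$ such that $\omega$ commutes with $\iHom(E,-)$ form a thick subcategory that is closed under tensor products.
It contains the $\rho M$ and all dualizable objects, so it is everything.

For Claim (3), suppose that $\omega_XE=0$.
Then $\omega_{\pt}\pi_*\iHom(E,E)\simeq\pi_*\iHom(\omega_XE,\omega_XE)=0$.
Hence $\Hom(E,E)=\Hom(\one,\pi_*\iHom(E,E))=0$, and $E=0$.
\end{proof}

The last paragraph shortens Drew's reduction of conservativity to the point \cite[\S7]{Dre18}.

\section{Hodge coefficients}
\setcounter{thm}{-1}

\begin{notation}
From now on, $\cA=\DAc(\pt)$.
\end{notation}

\begin{motivation}
To apply Theorem \ref{thm:transfer} we need the Hodge realization over the point.
The conditions of Theorem \ref{thm:motives}(3) involve only finite diagrams, so they can be tested on underlying complexes of vector spaces.
\end{motivation}

\begin{summary}
Definition \ref{def:DH} introduces the categories.
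Propositions \ref{prop:six} and \ref{prop:cohomology} verify all the desiderata apart from the assertions on weights.
\end{summary}

\begin{thm}[Deligne, Beilinson; rectified in {\cite[2.7, 3.6]{Dre15}}]\label{thm:gamma}
There is a functor $\Gamma$ from $\Sm^{\op}$ to commutative algebras in $\DbH$ such that $U\Gamma$ is the functor of rational cochain algebras of $Y^{\an}$.
For separated $Y$, the object $\Gamma(Y)$ corresponds naturally to the polarizable mixed Hodge complex of $Y$ under Beilinson's equivalence \textup{\cite[3.11]{Bei86}}.
\end{thm}

This is also the starting point of \cite{Dre18}; see \cite{CH20} and \cite[\S7]{CG17} for related constructions.
For a singular separated $X$, the Hodge complex is by definition the totalization $\Gamma(X)=\Tot\Gamma(X_\bullet)$, where $X_\bullet\to X$ is a proper hypercover by smooth schemes.
Its cohomology objects are Deligne's mixed Hodge structures \cite[\S\S6.2, 8.2]{Del74}.
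Absolute Hodge cohomology, in the polarizable form used by Drew, is \cite[\S\S4--5]{Bei86}
\[
\mathrm{H}^s_{\mathrm{abs}}(X,\QQ(r))=\Hom_{\DbH}(\QQ,\Gamma(X)(r)[s]).
\]

\begin{defn}\label{def:DH}
The functor $Y\mapsto\Gamma(Y)^\vee$ on $\Sm$ lifts singular chains along the exact conservative tensor functor $U$.
It therefore inherits the K\"unneth formula, $\mathbf{A}^1$-invariance and Nisnevich excision.
Its reduced value on $\mathbf{P}^1$ is the invertible object $\QQ(1)[2]$.
Theorem \ref{thm:motives}(3) and (4) now give a tensor functor
\[
R\colon\cA\to\DbH,\qquad R(\pi_\sharp\one_Y)\simeq\Gamma(Y)^\vee,\qquad R(\one(1))\simeq\QQ(1),
\]
and an equivalence of tensor functors $UR\simeq\beta_{\pt}$.

Let $\cH$ be either the thick subcategory generated by the image of $R$, or the whole of $\DbH$.
Both are rigid tensor categories.
Put
\[
\cD(X)=\DAc(X)\otimes_{\cA}\cH .
\]
We call this theory $\DHc$ in the first case and $\bDHc$ in the second.
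Note that $\cD(\pt)=\cH$ and $\rho_{\pt}=R$.
\end{defn}

\begin{rmk}
Although the proof does not need it, these are Drew's categories.
His presentable categories are the scalar extensions of $\SH(X)_{\QQ}$ to categories over the point that he identifies with our two choices of $\Ind\cH$ \cite[\S\S4, 8]{Dre18}.
As $\Ind$ preserves relative tensor products, their constructible objects form $\cD(X)$.
\end{rmk}

\begin{prop}\label{prop:six}
$\cD$ is a coefficient system satisfying Desiderata \textup{(2)} and \textup{(3)}, and Desideratum \textup{(6)} apart from weights.
\end{prop}

\begin{proof}
By Theorem \ref{thm:transfer}(1), $\cD$ is a coefficient system and $\rho\colon\DAc\to\cD$ is strict.
Theorem \ref{thm:six} gives Desideratum (2) with its enhancement.

On separated schemes, the equivalence $UR\simeq\beta_{\pt}$ and the universal property of the pushout give a natural transformation $\omega\colon\cD\to\Dbc((-)^{\an},\QQ)$ with $\omega\rho\simeq\beta$ and $\omega_{\pt}\simeq U$.
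It is strict and conservative by Theorem \ref{thm:transfer}(2) and (3).
This is Desideratum (3).

Rationalization $\SHc\to\DAc$ is extension of scalars from finite spectra to $\Perf(\QQ)$, so it too is strict by Theorem \ref{thm:transfer}(1).
It factors through \'etale localization by Theorem \ref{thm:motives}(2).
Its composite with $\rho$ is the required realization.
\end{proof}

\begin{rmk}
Verdier duality follows as well.
The biduality map for $\iHom(-,\pi^!\one)$ is invertible in $\cD(X)$ because its image under $\omega_X$ is invertible.
\end{rmk}

\begin{prop}\label{prop:cohomology}
For separated $X$, there is a natural equivalence $\pi_*\one_X\simeq\Gamma(X)$ in $\cD(\pt)\subseteq\DbH$.
Consequently, $\cD$ satisfies Desiderata \textup{(1)} and \textup{(4)}.
\end{prop}

\begin{proof}
Let $\Phi(X)=\pi_*\one_X\in\cH$, a contravariant functor of $X$.
For smooth $Y$, strictness of $\rho$ gives natural equivalences $\Phi(Y)\simeq R(\pi_\sharp\one_Y)^\vee\simeq\Gamma(Y)$.
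It is therefore enough to show that $\Phi(X)$ is the totalization of $\Phi(X_\bullet)$ in $\DbH$, for every proper hypercover $X_\bullet\to X$.

Let $K_n$ be the fiber of the map from $\Phi(X)$ to the partial totalization $\Tot_n\Phi(X_\bullet)$, which is a finite limit.
By strictness of $\omega$, the functor $U\Phi$ is Betti cohomology.
It lies in nonnegative degrees and satisfies descent for proper hypercovers \cite[\S5.3]{Del74}.
So $UK_n$, and hence $K_n$, lies in degrees $>n$.
For any bounded complex $V$, each homotopy group of the mapping spectrum from $V$ to $K_n$ thus vanishes for large $n$.
The limit of these spectra is zero, which proves the claim.

Desideratum (4) follows, with the inclusion of $\cH$ as the fully faithful functor.
For Desideratum (1), we have $\one_X(r)\simeq\pi^*\QQ(r)$, so
\[
\Hom_{\cD(X)}(\one,\one(r)[s])\simeq\Hom_{\cH}(\QQ(-r)[-s],\pi_*\one_X)\simeq\mathrm{H}^s_{\mathrm{abs}}(X,\QQ(r)).\qedhere
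\]
\end{proof}

\section{Weight structures}
\setcounter{thm}{-1}

\begin{notation}
In this section, schemes are separated, and $\cH$ and $\cD$ are as in Definition \ref{def:DH}.
The shift $[1]$ raises weights by one.
A complex $V\in\DbH$ is \emph{pure} if $\mathrm{H}^nV$ is pure of weight $n$ for all $n$.
Pure complexes are closed under finite sums, retracts, tensor products and duals.
\end{notation}

\begin{motivation}
The objects of weight zero in $\cD(X)$ should include the products of Chow motives with pure complexes.
Formula \eqref{eq:hom} moves the required orthogonality to the point.
\end{motivation}

\begin{summary}
After two recollections, Lemma \ref{lem:pure} treats the point and Proposition \ref{prop:weights} treats general $X$.
\end{summary}

\begin{defn}\label{def:weights}
Weight structures on the values of a coefficient system are \emph{compatible with the six functors} if:
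\begin{enumerate}
\item $\one_X$ has weight $0$ for regular $X$, and each twist $(r)[2r]$ is weight exact;
\item $f^*$ and $f_!$ preserve weights $\le0$, while $f_*$ and $f^!$ preserve weights $\ge0$;
\item for $E$ of weights $\le0$, the functor $E\otimes-$ preserves weights $\le0$ and $\iHom(E,-)$ preserves weights $\ge0$.
\end{enumerate}
\end{defn}

\begin{thm}[Bondarko {\cite[4.3.2, 5.2.2]{Bon10}}, {\cite[2.1.2]{BS18}}]\label{thm:bondarko}
Let $\cP$ be a class generating an idempotent-complete triangulated category, with $\Hom(P,P'[i])=0$ for $P,P'\in\cP$ and $i>0$.
There is a unique weight structure whose heart contains $\cP$, and it is bounded.
Its objects of weights $\le0$ \textup{(}resp.\ $\ge0$\textup{)} form the closure under extensions and retracts of the $P[i]$ with $P\in\cP$ and $i\le0$ \textup{(}resp.\ $i\ge0$\textup{)}.
\end{thm}

In particular, this description applies to any bounded weight structure, with $\cP$ its heart.

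\begin{thm}[H\'ebert {\cite[3.3, 3.8]{Heb11}}, Bondarko \cite{Bon14}]\label{thm:hebert}
The categories $\DAc(X)$ carry bounded weight structures compatible with the six functors.
The heart of $\DAc(\pt)$ consists of the retracts of finite sums of objects $\pi_*\one_Y(r)[2r]$ with $Y$ smooth and projective.
\end{thm}

These are the weight structures to which Desideratum (6) refers.
The next lemma is well known.

\begin{lemma}\label{lem:pure}\
\begin{enumerate}
\item $R$ sends the heart of $\DAc(\pt)$ to pure complexes, and $\cH$ is generated by its pure objects.
\item If $V$ and $W$ are pure and $i>0$, then $\Hom(V,W[i])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth projective $Y$, the complex $R(\pi_*\one_Y(r)[2r])\simeq\Gamma(Y)(r)[2r]$ is pure.
This proves the first half of Claim (1), and the second half when $\cH$ is generated by the image of $R$.
When $\cH=\DbH$, use truncations and the weight filtration.

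For Claim (2), put $L=V^\vee\otimes W$.
It suffices to show that $\operatorname{Ext}^k(\QQ,\mathrm{H}^{i-k}L)=0$ for all $k\ge0$.
For $k\ge2$, all such groups vanish in $\mathrm{MHS}^{\mathrm{p}}$ \cite[\S\S1--2]{Bei86}.
For $k=0$, the target is pure of weight $i\ne0$.
For $k=1$, let $E$ be an extension of $\QQ$ by a pure structure of weight $i-1\ge0$.
The weight-zero step of its weight filtration is pure and polarizable, hence semisimple, and it surjects onto $\QQ$.
So the extension splits.
\end{proof}

\begin{prop}\label{prop:weights}
Let $\cP_X$ be the class of objects $M\boxtimes V$ with $M$ in the heart of $\DAc(X)$ and $V\in\cH$ pure.
There is a unique weight structure on $\cD(X)$ whose heart contains $\cP_X$.
These weight structures are compatible with the six functors, and $\rho\colon\DAc(X)\to\cD(X)$ is weight exact.
\end{prop}

\begin{proof}
The class $\cP_X$ generates $\cD(X)$ by Lemmas \ref{lem:adjoints}(1) and \ref{lem:pure}(1).
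Let $M\boxtimes V$ and $N\boxtimes W$ belong to it, let $i>0$, and put $K=\pi_*\iHom(M,N)\in\DAc(\pt)$.
Adjunction and \eqref{eq:formulas} give formula \eqref{eq:hom}:
\[
\Hom(M\boxtimes V,\,N\boxtimes W[i])\simeq\Hom\bigl(\one,\pi_*\iHom(M\boxtimes V,N\boxtimes W)[i]\bigr)\simeq\Hom_{\cH}(V,\,R(K)\otimes W[i]).
\]
By Theorem \ref{thm:hebert}, $K$ has weights $\ge0$.
It is thus obtained by extensions and retracts from objects $P[k]$ with $P$ in the heart and $k\ge0$.
Each group $\Hom(V,R(P)\otimes W[i+k])$ vanishes by Lemma \ref{lem:pure}, so the displayed group vanishes.
Theorem \ref{thm:bondarko} now gives the weight structure.

For pure $V$, the exact functor $M\mapsto M\boxtimes V$ preserves hearts, so it is weight exact.
Taking $V=\QQ$ shows that $\rho$ is weight exact and that $\one_X$ has weight $0$ for regular $X$.

By the description in Theorem \ref{thm:bondarko}, the other conditions of Definition \ref{def:weights} need only be checked when every argument lies in one of the classes $\cP_X$.
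By \eqref{eq:formulas}, each functor in question then has a value $M'\boxtimes V'$, where $V'$ is pure and $M'$ is the value of the same functor on motives of weight $0$.
Theorem \ref{thm:hebert} gives the required bound on the weights of $M'$, and $-\boxtimes V'$ preserves it.
\end{proof}

This establishes Desideratum (5) and the rest of Desideratum (6), and so completes the proof of Theorem \ref{thm:main}.

\end{document}
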